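\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\uExt}{\operatorname{\underline{Ext}}}
\newcommand{\uCM}{\operatorname{\underline{CM}}}
\newcommand{\GrMod}{\operatorname{GrMod}}
\newcommand{\fmod}{\operatorname{mod}}
\newcommand{\tails}{\operatorname{tails}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Projn}{\operatorname{Proj_{nc}}}
\newcommand{\Specn}{\operatorname{Spec_{nc}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
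\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Classification of noncommutative conics by Frobenius hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu, Mori and Wu proved that, up to isomorphism, $4$-dimensional Frobenius algebras, noncommutative affine pencils of conics and noncommutative central conics are in bijection. Their proof passes through the classification of $3$-dimensional quantum polynomial algebras and of their central elements of degree $2$. We give a short proof which uses neither. The degree one part of the quadratic dual of a conic is, up to units, the kernel of a Frobenius form, and any two such kernels differ by a unit. The argument does not require the equation of the conic to be central, so it also shows that every noncommutative conic is isomorphic to a central one.
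\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We fix an algebraically closed field $k$ of characteristic $0$. Algebras are associative and unital over $k$, and functors are $k$-linear.

Conics are the first nontrivial quadric hypersurfaces in the noncommutative projective geometry of Artin and Zhang \cite{AZ}. Central conics in Calabi--Yau quantum planes were classified by Hu, Matsuno and Mori \cite{HMM}. Hu, Mori, Takeda and Wu classified noncommutative affine pencils of conics \cite{HMTW}, and Hu, Mori and Wu then classified all central conics \cite{HMW}. The purpose of this paper is to prove the main theorem of \cite{HMW} directly. We begin with the objects involved.

\begin{definition}[\cite{AS}]
An \emph{$n$-dimensional quantum polynomial algebra} is a noetherian connected graded algebra $S$ of global dimension $n$, with Hilbert series $H_S(t)=(1-t)^{-n}$, such that $\uExt^i_S(k,S)$ is $k(n)$ for $i=n$ and is zero otherwise.
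\end{definition}

An element $a$ of an algebra $R$ is \emph{normal} if $aR=Ra$, and \emph{regular} if it is neither a left nor a right zero divisor. A pair $(f,g)$ in $R$ is normal (regular) if $f$ is so in $R$ and $g$ is so in $R/(f)$. We write $f^\vee$ for the top homogeneous component of an element $f$ of a graded algebra.

\begin{definition}[\cite{HMTW,HMW}]
The following sets consist of isomorphism classes.
\begin{enumerate}
\item $\cA_{3,1}$ is the set of graded algebras $A=S/(f)$, with $S$ a $3$-dimensional quantum polynomial algebra and $f\in S_2$ regular and normal. The subset on which $f$ can be taken central is $\cA^c_{3,1}$. For $A\in\cA_{3,1}$ (resp.\ $\cA^c_{3,1}$), $\Projn A$ is a \emph{noncommutative conic} (resp.\ \emph{central conic}).
\item $\cA^\vee_{2,2}$ is the set of algebras $E=S/(f,g)$, with $S$ a $2$-dimensional quantum polynomial algebra and $f,g$ of degree $2$, not necessarily homogeneous, such that both $(f,g)$ and $(f^\vee,g^\vee)$ are regular and normal. For such $E$, $\Specn E$ is a \emph{noncommutative affine pencil of conics}.
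\item $\cF_2$ is the set of $4$-dimensional Frobenius algebras.
\end{enumerate}
\end{definition}

To $A\in\cA_{3,1}$ one attaches the algebra $C(A)=A^![(f^!)^{-1}]_0$ of Smith and Van den Bergh \cite{SV,MU}, which we recall in Section \ref{sec.dual}. Our main result is the following.

\begin{theorem}[Theorem \ref{thm.main}]\label{thm.intro}
The isomorphism classes of the following three kinds of objects are in bijection:
\begin{itemize}
\item[(i)] $4$-dimensional Frobenius algebras;
\item[(ii)] noncommutative affine pencils of conics;
\item[(iii)] noncommutative central conics.
\end{itemize}
The bijections are $\Specn E\mapsto E$ from {\rm(ii)} to {\rm(i)}, and $\Projn A\mapsto C(A)$ from {\rm(iii)} to {\rm(i)}. Moreover, every noncommutative conic is isomorphic to a central one.
\end{theorem}

The bijections are \cite[Theorem 1.4]{HMW}, and the one between (i) and (ii) is \cite[Theorem 5.10]{HMTW}. The last assertion answers a question raised in \cite[Section 4.2]{HMW}.

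The proof in \cite{HMW} starts from the list of $3$-dimensional quantum polynomial algebras and computes their central elements of degree $2$ with the help of a computer. It sorts the resulting conics into eleven tables, and treats the exceptional entries one at a time. It also relies on the classification of affine pencils in \cite{HMTW}. Recently Chen, Li and Wu \cite{CLW} avoided this case analysis for isolated singularities, by means of tilting theory and twisted preprojective algebras. That covers the two semisimple algebras $C(A)$.

Our proof uses no result of these papers, and it treats all conics at once. Call a hyperplane $V$ of a finite dimensional algebra $E$ \emph{Frobenius} if it contains no nonzero right ideal. Let $\xi\in V\otimes V^*$ be the canonical element, and let $\nabla(E,V)$ be the quadratic algebra on $V^*$ whose relations are the coefficients of $\xi^2\in E\otimes V^*\otimes V^*$. There are two main steps.
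\begin{enumerate}
\item For $A\in\cA_{3,1}$, homogeneous units of $A^![(f^!)^{-1}]$ move $A^!_1$ onto any prescribed Frobenius hyperplane $V$ of $C(A)$. Hence $A$ is a twist of $\nabla(C(A),V)$ (Theorem \ref{thm.key}).
\item For suitable $V$ containing $1$, three of the four relations define an Ore extension of a $2$-dimensional quantum polynomial algebra. The fourth is then $\xi^2$ itself, which is central because it commutes with $\xi$ (Theorem \ref{thm.nabla}).
\end{enumerate}
The only case distinction is a short description of $\cF_2$ (Theorem \ref{thm.pencil}). The results quoted without proof for Theorem \ref{thm.intro} are the general facts in Lemmas \ref{lem.serre}, \ref{lem.dual} and \ref{lem.ore}.

Several ingredients are borrowed. The twisting sequences of Section \ref{sec.twist} are Zhang's twisting systems \cite{Z}, or equivalently isomorphisms of $\ZZ$-algebras \cite{BP}. Serre duality is used as in Mori \cite{M}, and Lemma \ref{lem.albert} is due to Albert \cite{Al}. The passage from a graded to a filtered Frobenius algebra goes back to Bongale \cite{Bo}. The algebra $\nabla(E,V)$ with $1\in V$ is the dual of the homogenization used in \cite{HMW}, and its description in step (2) is an instance of Positselski's nonhomogeneous quadratic duality \cite{Po}. For commutative $E$, the link with pencils of conics is classical; see \cite{CE}.

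\section{Preliminaries}

\subsection{Quasi-schemes}

Modules are right modules. A \emph{quasi-scheme} is an abelian category with a distinguished object. An isomorphism of quasi-schemes is an equivalence preserving this object up to isomorphism. For a noetherian algebra $E$, put $\Specn E=(\fmod E,E)$. This quasi-scheme determines $E$, as the endomorphism algebra of the distinguished object. For a noetherian connected graded algebra $A$, put $\Projn A=(\tails A,\cA)$. Here $\tails A$ is the category of finitely generated graded modules modulo the finite dimensional ones, and $\cA$ is the image of $A$.

By Rees' lemma \cite[Proposition 3.4]{Le}, every $A\in\cA_{3,1}$ is a noetherian AS-Gorenstein algebra of dimension $2$ and Gorenstein parameter $1$. This has two standard consequences.

\begin{lemma}[\cite{AZ,YZ}]\label{lem.serre}
Let $A\in\cA_{3,1}$.
\begin{enumerate}
\item Left multiplication identifies $A_{j-i}$ with $\Hom(\cA(i),\cA(j))$.
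\item {\rm(Serre duality)} For $q=0,1$, there are isomorphisms of finite dimensional spaces $\Ext^q(\cM,\cA(-1))\cong\Ext^{1-q}(\cA,\cM)^*$, natural in $\cM\in\tails A$.
\end{enumerate}
\end{lemma}

\subsection{Quantum polynomial algebras and duality}\label{sec.dual}

We write a quadratic algebra as $A=T(A_1)/(W_A)$ with $W_A\subset A_1\otimes A_1$. Its dual is $A^!=T(A_1^*)/(W_A^\perp)$.

\begin{lemma}\label{lem.dual}
Let $A=S/(f)\in\cA_{3,1}$.
\begin{enumerate}
\item {\rm\cite[Proposition 5.10, Theorem 5.11]{Sm}} The algebra $S$ is Koszul, and $S^!$ is Frobenius with Hilbert series $(1+t)^3$. In particular, the multiplication $S^!_1\times S^!_2\to S^!_3$ is a perfect pairing.
\item {\rm\cite[Corollary 1.4]{ST}} There is a regular normal element $f^!\in A^!_2$ with $A^!/(f^!)=S^!$.
\end{enumerate}
\end{lemma}

We set $C(A)=A^![(f^!)^{-1}]_0$. Lemma \ref{lem.CA} will show that this depends only on $A$, and not on the pair $(S,f)$.

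\begin{lemma}\label{lem.ore}
\begin{enumerate}
\item {\rm\cite{AS}} The $2$-dimensional quantum polynomial algebras are the algebras $k\langle x_1,x_2\rangle/(\sum\beta_{ij}x_ix_j)$ with $(\beta_{ij})$ invertible. They are domains.
\item {\rm\cite{AST}, see also \cite{LWW}} If $R$ is such an algebra, then every graded Ore extension $R[z;\sigma,\delta]$, with $\sigma$ an automorphism and $\deg z=1$, is a $3$-dimensional quantum polynomial algebra and a domain.
\end{enumerate}
\end{lemma}

We write $k_\alpha[u,v]=k\langle u,v\rangle/(uv-\alpha vu)$ for $0\neq\alpha\in k$.

\subsection{Frobenius algebras}

Let $E$ be a finite dimensional algebra and $0\ne\lambda\in E^*$. The bilinear form $\lambda(ab)$ is nondegenerate exactly when $\ker\lambda$ contains no nonzero right ideal, that is, when $\ker\lambda$ is a \emph{Frobenius hyperplane}. Thus $E$ is a Frobenius algebra if and only if it has a Frobenius hyperplane.

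\begin{lemma}\label{lem.unit}
If $V$ and $V'$ are Frobenius hyperplanes of $E$, then $V=cV'=V'd$ for some units $c,d\in E$.
\end{lemma}

\begin{proof}
Write $V=\ker\lambda$ and $V'=\ker\lambda'$. By nondegeneracy, there is $c\in E$ with $\lambda'(a)=\lambda(ca)$ for all $a$. If $cb=0$, then $\lambda'(bE)=0$, so $b=0$. Hence $c$ is a unit, and $V=cV'$. The other side is symmetric.
\end{proof}

Two bilinear maps $\mu:X\times Y\to Z$ and $\mu':X'\times Y'\to Z'$ are \emph{isotopic} if there are linear bijections $p,q,r$ with $r(\mu(a,b))=\mu'(p(a),q(b))$.

\begin{lemma}[\cite{Al}]\label{lem.albert}
Finite dimensional algebras with isotopic multiplications are isomorphic.
\end{lemma}

\begin{proof}
Suppose that $r(ab)=p(a)q(b)$. Then $r(a)=p(a)q(1)=p(1)q(a)$. Since $r$ is onto, $p(1)$ and $q(1)$ are units. The linear bijection $\theta(a)=p(1)^{-1}p(a)=q(a)q(1)^{-1}$ satisfies
\[
\theta(ab)=p(1)^{-1}r(ab)q(1)^{-1}=\theta(a)\theta(b).\qedhere
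\]
\end{proof}

\section{Noncommutative affine pencils of conics}

In this section $S$ is a $2$-dimensional quantum polynomial algebra with generators $u,v$. We filter $S$ and its quotients by degree.

\begin{lemma}\label{lem.gr}
If $(f,g)$ is normal in $S$ and $(f^\vee,g^\vee)$ is regular, then $(f,g)$ is regular and $\gr(S/(f,g))=S/(f^\vee,g^\vee)$.
\end{lemma}

\begin{proof}
Let $R$ be an $\NN$-filtered algebra, and let $a\in R$ be a normal element whose leading term $\bar a$ is regular in $\gr R$. For $b\neq0$, the leading terms of $ba$ and $ab$ are $\bar b\bar a$ and $\bar a\bar b$. Hence $a$ is regular. Since $(a)=Ra$, we also get $\gr(R/(a))=(\gr R)/(\bar a)$. Apply this to $f\in S$, and then to $g\in S/(f)$.
\end{proof}

\begin{proposition}\label{prop.pencil}
Let $E=S/(f,g)\in\cA^\vee_{2,2}$. Then $\dim E=4$, and $1,u,v$ form a basis of a Frobenius hyperplane $V$. The pairing $S_1\times S_1\to E/V\cong k$ given by multiplication is nondegenerate.
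\end{proposition}

\begin{proof}
By Lemma \ref{lem.gr}, $G=\gr E=S/(f^\vee,g^\vee)$ has Hilbert series $(1-t^2)^2/(1-t)^2=1+2t+t^2$. So $\dim E=4$, the space $V=k\oplus S_1$ is a hyperplane, and the pairing in question is $G_1\times G_1\to G_2$.

Suppose that $0\neq a\in S_1$ and $aG_1=0$. Since $S$ is a domain, $\dim aS_1=2$, so $aS_1=kf^\vee+kg^\vee$. By normality, the ideal $(f^\vee,g^\vee)$ equals $f^\vee S+g^\vee S$, so it lies in $aS$. This is impossible, because $G$ is finite dimensional while $S/aS$ has Hilbert series $(1-t)^{-1}$. Hence the pairing is nondegenerate.

Finally, suppose that $bE\subset V$. Then $b=c+a$ with $c\in k$ and $a\in S_1$. From $bS_1\subset V$ we get $a=0$, and then $cE\subset V$ gives $c=0$.
\end{proof}

\begin{theorem}\label{thm.pencil}
We have $\cA^\vee_{2,2}=\cF_2$. Every member is isomorphic to one of the following, where $a,b,c,\alpha\in k$ and $\alpha\ne0$:
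\begin{itemize}
\item[(I)] $k[u,v]/(u^2-v,\ v^2-av-bu-c)\cong k[u]/(u^4-au^2-bu-c)$;
\item[(II)] $k_{-1}[u,v]/(u^2-1,\ v^2-c)$;
\item[(III)] $k_\alpha[u,v]/(u^2,\ v^2-c\,vu)$.
\end{itemize}
\end{theorem}

\begin{proof}
Proposition \ref{prop.pencil} gives $\cA^\vee_{2,2}\subset\cF_2$.

Next we check that the listed algebras lie in $\cA^\vee_{2,2}$. In (I) and (II) the two elements are central, and their top components form the regular central pair $(u^2,v^2)$, so Lemma \ref{lem.gr} applies. In (III), $u^2$ is regular and normal. For $n\geq1$, the degree $n$ part of $D=k_\alpha[u,v]/(u^2)$ has basis $v^n,v^{n-1}u$. The element $g=v^2-c\,vu$ of $D$ satisfies
\[
gu=v^2u,\qquad gv=v^3-c\alpha v^2u,\qquad ug=\alpha^2v^2u,\qquad vg=v^3-cv^2u.
\]
Thus $gD_n=D_{n+2}=D_ng$ for $n\geq1$. So $g$ is normal, and it is regular by counting dimensions.

Now let $E\in\cF_2$, with Frobenius hyperplane $\ker\lambda$. The listed algebras have dimension $4$, so it suffices to show that $E$ is a quotient of one of them.

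Suppose that $E$ has a noncentral idempotent $e$, and put $e'=1-e$. The form $\lambda(ab)$ pairs $Ee$ perfectly with $eE$, so $\dim e'Ee=\dim eEe'$. This number is nonzero, so each of $eEe$, $eEe'$, $e'Ee$, $e'Ee'$ has dimension $1$. Choose nonzero $p\in eEe'$ and $q\in e'Ee$. Then $pq=ce$ and $qp=c'e'$ with $c,c'\in k$, and $(pq)p=p(qp)$ gives $c=c'$. The elements $u=e-e'$ and $v=p+q$ generate $E$ and satisfy the relations of (II).

Otherwise $E$ is a product of local algebras. In a factor with radical $J$, every subspace of the socle $\{s\mid sJ=0\}$ is a right ideal of $E$. So $\lambda$ is injective on this socle, which therefore has dimension $1$. If $\dim J/J^2\leq1$ for every factor, then all factors have the form $k[u]/(u^n)$. By the Chinese remainder theorem and a translation of $u$, $E$ is of type (I).

If $\dim J/J^2\geq2$ for some factor, then $J^2\neq0$, since the socle has dimension $1$. Hence this factor is all of $E$, and $E=k\oplus U\oplus J^2$ with $\dim U=2$, $\dim J^2=1$ and $J^3=0$. The socle is $J^2$, so the multiplication $U\times U\to J^2$ is nondegenerate. Choose a basis $u,v$ of $U$ with $u^2=0$. Then $uv$ and $vu$ are nonzero, so $uv=\alpha vu$ and $v^2=c\,vu$ with $\alpha\neq0$. These are the relations of (III).
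\end{proof}

\section{Noncommutative conics}

\subsection{Twisted algebras}\label{sec.twist}

\begin{definition}
A \emph{twisting sequence} between quadratic algebras $A$ and $A'$ is a family of linear bijections $\tau_i:A_1\to A_1'$, $i\in\ZZ$, such that $(\tau_i\otimes\tau_{i+1})(W_A)=W_{A'}$ for all $i$. We write $A\approx A'$ if one exists.
\end{definition}

This is an equivalence relation. Replacing $\tau_i$ by $(\tau_i^*)^{-1}$ shows that
\begin{equation}\label{eq.dual}
A\approx A'\iff A^!\approx A'^!.
\end{equation}

\begin{lemma}[cf.\ \cite{Z}]\label{lem.twist}
If $A\approx A'$, then there is an equivalence $\GrMod A\cong\GrMod A'$ of graded module categories sending $A$ to $A'$. If both algebras are noetherian, it induces $\Projn A\cong\Projn A'$.
\end{lemma}

\begin{proof}
A graded $A$-module is a family of spaces $M_i$ with maps $M_i\otimes A_1\to M_{i+1}$ whose consecutive composites vanish on $M_i\otimes W_A$. Transport the $i$th map along $\tau_i$. This is an isomorphism of categories which does not change the spaces $M_i$. It sends $A$ to $A'$, as these modules represent $M\mapsto M_0$. It also preserves finite generation and finite dimension.
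\end{proof}

\begin{lemma}[cf.\ \cite{M}]\label{lem.proj}
If $A,A'\in\cA_{3,1}$ and $\Projn A\cong\Projn A'$, then $A\approx A'$.
\end{lemma}

\begin{proof}
Let $F:\tails A\to\tails A'$ be an equivalence with $F\cA\cong\cA'$. By Lemma \ref{lem.serre}(2),
\[
\Hom(-,\cA(i-1))\cong\Ext^1(\cA(i),-)^*,\qquad \Hom(\cA(i),-)\cong\Ext^1(-,\cA(i-1))^*,
\]
and the same holds for $A'$. By Yoneda's lemma, each of $\cA(i-1)$ and $\cA(i)$ determines the other. So there are isomorphisms $F(\cA(i))\cong\cA'(i)$ for all $i\in\ZZ$, and we fix them. By Lemma \ref{lem.serre}(1), $F$ then gives bijections
\[
\tau_i:A_1=\Hom(\cA(-i-1),\cA(-i))\longrightarrow\Hom(\cA'(-i-1),\cA'(-i))=A'_1.
\]
The kernel of composition through $\cA(-i-2)\to\cA(-i-1)\to\cA(-i)$ is $W_A$. Since $F$ respects composition, $(\tau_i)$ is a twisting sequence.
\end{proof}

\subsection{The algebra $C(A)$}

For $A\in\cA_{3,1}$, put $B=A^!$ and $\Lambda=B[(f^!)^{-1}]$. Thus $B\subset\Lambda$ and $C(A)=\Lambda_0$. By Lemma \ref{lem.dual},
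\begin{equation}\label{eq.hilb}
H_B(t)=\frac{(1+t)^3}{1-t^2}=1+3t+4t^2+4t^3+4t^4+\cdots.
\end{equation}
So multiplication by $f^!$ is a bijection $B_i\to B_{i+2}$ for $i\geq2$. It follows that $\Lambda_i=B_i$ for $i\geq2$, that $\dim\Lambda_i=4$ for all $i\in\ZZ$, and that $B_1$ is a hyperplane in $\Lambda_1$.

\begin{lemma}\label{lem.CA}
The multiplication of $C(A)$ is isotopic to $B_2\times B_2\to B_4$. Consequently, if $A,A'\in\cA_{3,1}$ and $A\approx A'$, then $C(A)\cong C(A')$.
\end{lemma}

\begin{proof}
The maps $e\mapsto f^!e$, $e\mapsto ef^!$ and $e\mapsto f^!ef^!$ on $\Lambda_0$ form an isotopy. If $A\approx A'$, then \eqref{eq.dual} gives a twisting sequence $(\rho_i)$ from $B$ to $B'=A'^!$. The maps $\rho_0\otimes\rho_1$, $\rho_2\otimes\rho_3$ and $\rho_0\otimes\rho_1\otimes\rho_2\otimes\rho_3$ induce an isotopy from $B_2\times B_2\to B_4$ to $B'_2\times B'_2\to B'_4$. Now apply Lemma \ref{lem.albert}.
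\end{proof}

\begin{definition}
Let $V$ be a Frobenius hyperplane of an algebra $E$, and let $m:V\otimes V\to E$ be the multiplication. We define $\nabla(E,V)=\bigl(T(V)/(\ker m)\bigr)^!$.
\end{definition}

The next theorem is the heart of the proof.

\begin{theorem}\label{thm.key}
Let $A\in\cA_{3,1}$ and $E=C(A)$. Then $E\in\cF_2$, and $A\approx\nabla(E,V)$ for every Frobenius hyperplane $V$ of $E$.
\end{theorem}

\begin{proof}
{\bf Step 1:} \emph{If $b\in\Lambda_1$ and $bE\subset B_1$, then $b=0$.} Clearly $b\in B_1=S^!_1$. Since $E=B_2(f^!)^{-1}$, we have $bB_2\subset B_1f^!$. This says that $bS^!_2=0$ in $S^!=B/(f^!)$, so $b=0$ by Lemma \ref{lem.dual}(1).

\smallskip
{\bf Step 2:} \emph{$\Lambda_1$ contains a unit $w$ of $\Lambda$.} Since $f^!\in B_1B_1$, both $\Lambda_{-1}\Lambda_1$ and $\Lambda_1\Lambda_{-1}$ contain $1$. The first fact shows that $E$ is a quotient, hence a summand, of a direct sum of copies of the right $E$-module $\Lambda_1$. If $E$ is basic, then $E$ is a summand of $\Lambda_1$ by the Krull--Schmidt theorem. If $E$ is not basic, then $E\cong M_2(k)$ because $\dim E=4$, and $E$-modules are determined by their dimension. As $\dim\Lambda_1=\dim E$, in both cases $\Lambda_1=wE$ is free of rank one.

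Now $1\in\Lambda_1\Lambda_{-1}=w\Lambda_{-1}$, say $ww'=1$. Then $w(w'w-1)=0$, so $w'w=1$ by freeness.

\smallskip
{\bf Step 3:} \emph{If $p\in\Lambda_i$ and $q\in\Lambda_{i+1}$ are units, then $pB_1q^{-1}$ is a Frobenius hyperplane of $E$.} It is a hyperplane of $p\Lambda_1q^{-1}=E$. If it contains the right ideal $pbq^{-1}E$ with $b\in\Lambda_1$, then $bE=bq^{-1}Eq\subset B_1$, so $b=0$ by Step 1. Taking $p=1$ and $q=w$ shows that $E\in\cF_2$.

\smallskip
{\bf Step 4:} \emph{There are units $w_i\in\Lambda_i$ with $w_iB_1w_{i+1}^{-1}=V$ for all $i\in\ZZ$.} Put $w_0=1$. Given $w_i$ with $i\geq0$, Step 3 and Lemma \ref{lem.unit} provide a unit $d\in E$ with $w_iB_1w^{-i-1}d=V$, and we put $w_{i+1}=d^{-1}w^{i+1}$. Given $w_{i+1}$ with $i<0$, they provide a unit $c\in E$ with $cw^iB_1w_{i+1}^{-1}=V$, and we put $w_i=cw^i$.

\smallskip
Define bijections $\tau_i:B_1\to V$ by $\tau_i(b)=w_ibw_{i+1}^{-1}$. Then
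\[
\tau_i(b)\,\tau_{i+1}(b')=w_i\,bb'\,w_{i+2}^{-1},
\]
so $\tau_i\otimes\tau_{i+1}$ carries $W_B$ onto $\ker m$. Hence $B\approx T(V)/(\ker m)$, and \eqref{eq.dual} finishes the proof.
\end{proof}

\subsection{Central conics from pencils}

The relation space of $\nabla(E,V)$ is $(\ker m)^\perp=m^*(E^*)$. If $\xi\in V\otimes V^*\subset E\otimes T(V^*)$ is the canonical element, then $m^*(\varphi)=(\varphi\otimes1)(\xi^2)$ for $\varphi\in E^*$. So the relations are spanned by the coefficients of $\xi^2$ with respect to a basis of $E$. Tensor products of algebras are taken without signs.

\begin{theorem}\label{thm.nabla}
Let $E\in\cA^\vee_{2,2}$, and let $V$ be the hyperplane of Proposition \ref{prop.pencil}. Then $\nabla(E,V)\in\cA^c_{3,1}$ and $C(\nabla(E,V))\cong E$.
\end{theorem}

\begin{proof}
Extend the basis $1$, $e_1=u$, $e_2=v$ of $V$ by an element $e_3$ to a basis of $E$. Let $z,x_1,x_2$ be the dual basis of $V^*$. Put $T=k\langle x_1,x_2\rangle$ and $\eta=e_1\otimes x_1+e_2\otimes x_2\in E\otimes T$, and write
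\[
\eta^2=1\otimes h+e_1\otimes q_1+e_2\otimes q_2+e_3\otimes r,\qquad h,q_1,q_2,r\in T_2.
\]
Here $r=\sum\beta_{ij}x_ix_j$, where $e_ie_j\equiv\beta_{ij}e_3$ modulo $V$. The matrix $(\beta_{ij})$ is invertible by Proposition \ref{prop.pencil}, so $R=T/(r)$ is a $2$-dimensional quantum polynomial algebra. Since $\xi=1\otimes z+\eta$,
\begin{equation}\label{eq.xi}
\xi^2=1\otimes(z^2+h)+\sum_{i=1}^2e_i\otimes(zx_i+x_iz+q_i)+e_3\otimes r.
\end{equation}
Thus $\nabla(E,V)=S/(f)$, where
\[
S=k\langle x_1,x_2,z\rangle/(r,\ zx_1+x_1z+q_1,\ zx_2+x_2z+q_2),\qquad f=z^2+h.
\]

Define an automorphism $\sigma$ of $T$ by $\sigma(x_i)=-x_i$. Define $\delta:T\to T$ by $\delta(x_i)=-q_i$ and $\delta(ab)=\delta(a)b+\sigma(a)\delta(b)$, and let it act on the second factor of $E\otimes T$. Then $\delta(\eta)=1\otimes h+e_3\otimes r-\eta^2$, so
\[
\delta(\eta^2)=\delta(\eta)\eta-\eta\,\delta(\eta)=[1\otimes h,\eta]+[e_3\otimes r,\eta].
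\]
The first commutator lies in $V\otimes T$, and the second in $E\otimes(r)$. Comparing coefficients of $e_3$ gives $\delta(r)\in(r)$. Hence $\sigma$ and $\delta$ descend to $R$, and $S=R[z;\sigma,\delta]$. By Lemma \ref{lem.ore}, $S$ is a $3$-dimensional quantum polynomial algebra, and the nonzero element $f$ is regular.

In $E\otimes S$, equation \eqref{eq.xi} reads $\xi^2=1\otimes f$. So $1\otimes f$ commutes with $\xi$, which means that $f$ commutes with $z,x_1,x_2$. Therefore $\nabla(E,V)\in\cA^c_{3,1}$.

Finally, let $B=\nabla(E,V)^!=T(V)/(\ker m)$. The inclusion $V\subset E$ extends to a homomorphism $B\to E$ of ungraded algebras. We have $VV=E$, because $1\in V$ and $(\beta_{ij})\neq0$. So $B_2\to E$ and $B_4\to E$ are onto, and they are bijective by \eqref{eq.hilb}. Thus $B_2\times B_2\to B_4$ is isotopic to the multiplication of $E$. Lemmas \ref{lem.CA} and \ref{lem.albert} give $C(\nabla(E,V))\cong E$.
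\end{proof}

\section{Main results}

\begin{theorem}\label{thm.equiv}
For $A,A'\in\cA_{3,1}$,
\[
\Projn A\cong\Projn A'\iff A\approx A'\iff C(A)\cong C(A').
\]
\end{theorem}

\begin{proof}
The first equivalence is given by Lemmas \ref{lem.twist} and \ref{lem.proj}. If $A\approx A'$, then $C(A)\cong C(A')$ by Lemma \ref{lem.CA}. Conversely, identify $C(A)$ and $C(A')$ with one algebra $E$. By Theorem \ref{thm.key}, $E$ has a Frobenius hyperplane $V$, and $A\approx\nabla(E,V)\approx A'$.
\end{proof}

\begin{theorem}\label{thm.main}
The map $\Specn E\mapsto E$ is a bijection from the isomorphism classes of noncommutative affine pencils of conics onto $\cF_2$. The map $\Projn A\mapsto C(A)$ is a bijection from the isomorphism classes of noncommutative central conics onto $\cF_2$. Every noncommutative conic is isomorphic to a central one.
\end{theorem}

\begin{proof}
The first assertion is Theorem \ref{thm.pencil}, since $\Specn E$ determines $E$. By Theorems \ref{thm.key} and \ref{thm.equiv}, $\Projn A\mapsto C(A)$ is a well-defined injection from the classes of all noncommutative conics into $\cF_2$. By Theorems \ref{thm.pencil} and \ref{thm.nabla}, its restriction to central conics is already onto. This proves the other two assertions.
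\end{proof}

\begin{remark}
For $E=S/(f,g)\in\cA^\vee_{2,2}$ and $V$ as in Proposition \ref{prop.pencil}, the algebra $T(V)/(\ker m)$ is the quotient of $S[z]$ by the homogenizations of $f$ and $g$. Indeed, the five quadratic relations of this quotient are linearly independent and lie in $\ker m$, which has dimension $5$. So the resulting bijection from pencils to conics is the one constructed in \cite{HMW}.
\end{remark}

We also recover \cite[Theorem 1.3]{HMW}, without its hypothesis of centrality. Here $\uCM^{\ZZ}(A)$ is the stable category of graded maximal Cohen--Macaulay modules.

\begin{corollary}
Any two of the following conditions on $A,A'\in\cA_{3,1}$ are equivalent.
\begin{enumerate}
\item $\GrMod A\cong\GrMod A'$.
\item $\Projn A\cong\Projn A'$.
\item $\GrMod A^!\cong\GrMod A'^!$.
\item $\Projn A^!\cong\Projn A'^!$.
\item $\uCM^{\ZZ}(A)\cong\uCM^{\ZZ}(A')$.
\item $\cD^b(\fmod C(A))\cong\cD^b(\fmod C(A'))$.
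\item $C(A)\cong C(A')$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{thm.equiv}, \eqref{eq.dual} and Lemma \ref{lem.twist} give (2) $\Leftrightarrow$ (7) $\Rightarrow$ (1), (3). An equivalence as in (1) sends the indecomposable projective $A$ to a shift of $A'$, and preserves noetherian objects and objects of finite length. So (1) $\Rightarrow$ (2), and likewise (3) $\Rightarrow$ (4). By \cite[Proposition 4.6, Lemma 4.13]{MU}, $\Projn A^!\cong\Specn C(A)$ and $\uCM^{\ZZ}(A)\cong\cD^b(\fmod C(A))$. So (4) $\Leftrightarrow$ (7) $\Rightarrow$ (6) $\Leftrightarrow$ (5).

For (6) $\Rightarrow$ (7), let $E,E'\in\cF_2$ be derived equivalent. They have isomorphic centers and equally many simple modules \cite{Ri}. If one is commutative, then $E\cong E'$ by comparing centers. If one is local, then they are Morita equivalent \cite[Theorem 2.3]{Y}, and hence isomorphic by dimension. Otherwise both are of type (II), and after rescaling $v$ we have $c=0$ or $c=1$. These two algebras have two simple modules and one simple module, respectively.
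\end{proof}

\section{Explicit classifications}

For each algebra $E$ in Theorem \ref{thm.pencil}, squaring $\xi=1\otimes z+u\otimes x+v\otimes y$ gives the corresponding central conic $\Projn S/(f)$. The result is Table \ref{tab.conics}.

\begin{table}[ht]
\caption{The conic attached to $E\in\cF_2$.}\label{tab.conics}
\renewcommand{\arraystretch}{1.3}
\small
\begin{tabular}{|c|l|l|l|}
\hline
Type & $E$ & Relations of $S$ & $f$\\ \hline\hline
(I) & $k[u]/(u^4-au^2-bu-c)$ & $xy+yx,\ zx+xz+by^2,\ zy+yz+x^2+ay^2$ & $z^2+cy^2$\\ \hline
(II) & $k_{-1}[u,v]/(u^2-1,v^2-c)$ & $xy-yx,\ zx+xz,\ zy+yz$ & $z^2+x^2+cy^2$\\ \hline
(III) & $k_\alpha[u,v]/(u^2,v^2-c\,vu)$ & $\alpha xy+yx+cy^2,\ zx+xz,\ zy+yz$ & $z^2$\\ \hline
\end{tabular}
\end{table}

\begin{corollary}
Every noncommutative conic is isomorphic to exactly one of the following entries of Table \ref{tab.conics}:
\begin{itemize}
\item[(I)] five conics, one for each pattern of root multiplicities of the quartic;
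\item[(II)] two conics, with $c=0$ and $c=1$;
\item[(III)] the conic with $(\alpha,c)=(-1,1)$, and the conics with $c=0$, where $\alpha$ is taken up to $\alpha\mapsto\alpha^{-1}$.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem \ref{thm.main}, it is enough to compare the algebras $E$. The types are disjoint: (I) has one generator, (II) has a noncentral idempotent, and (III) is local and needs two generators. Type (I) follows from the Chinese remainder theorem, and type (II) was treated above.

In type (III), replacing $v$ by $v+su$ changes $c$ to $c+s(1+\alpha)$, and rescaling $u$ rescales $c$. When $c=0$, exchanging $u$ and $v$ inverts $\alpha$. So the list is complete. Up to congruence and scalars, the matrix $\beta$ of the multiplication $J/J^2\times J/J^2\to J^2$ is an invariant of $E$. Hence so is the conjugacy class of
\[
(\beta^{\mathsf T})^{-1}\beta=\begin{pmatrix}\alpha^{-1}&c(\alpha^{-1}-1)\\0&\alpha\end{pmatrix},\qquad\text{where }\beta=\begin{pmatrix}0&\alpha\\1&c\end{pmatrix},
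\]
and this class separates the listed cases.
\end{proof}

These eight conics and one family match those of \cite[Theorem 1.5]{HMW}, with different representatives.

\begin{thebibliography}{HMTW}

\bibitem[Al]{Al} A.~A.~Albert, \emph{Non-associative algebras. I. Fundamental concepts and isotopy}, Ann. of Math. 43 (1942), 685--707.

\bibitem[AS]{AS} M.~Artin and W.~Schelter, \emph{Graded algebras of global dimension 3}, Adv. Math. 66 (1987), 171--216.

\bibitem[AST]{AST} M.~Artin, W.~Schelter and J.~Tate, \emph{Quantum deformations of $GL_n$}, Comm. Pure Appl. Math. 44 (1991), 879--895.

\bibitem[AZ]{AZ} M.~Artin and J.~J.~Zhang, \emph{Noncommutative projective schemes}, Adv. Math. 109 (1994), 228--287.

\bibitem[BP]{BP} A.~I.~Bondal and A.~E.~Polishchuk, \emph{Homological properties of associative algebras: the method of helices}, Russian Acad. Sci. Izv. Math. 42 (1994), 219--260.

\bibitem[Bo]{Bo} P.~R.~Bongale, \emph{Filtered Frobenius algebras}, Math. Z. 97 (1967), 320--325.

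\bibitem[CE]{CE} G.~Casnati and T.~Ekedahl, \emph{Covers of algebraic varieties. I}, J. Algebraic Geom. 5 (1996), 439--460.

\bibitem[CLW]{CLW} X.~Chen, H.~Li and Q.~Wu, \emph{Tilting and cluster tilting for noncommutative isolated quadric hypersurface singularities}, arXiv:2611.41164.

\bibitem[HMM]{HMM} H.~Hu, M.~Matsuno and I.~Mori, \emph{Noncommutative conics in Calabi--Yau quantum projective planes}, arXiv:2104.00221.

\bibitem[HMTW]{HMTW} H.~Hu, I.~Mori, K.~Takeda and W.~Wu, \emph{Noncommutative affine pencils of conics}, arXiv:2509.09393.

\bibitem[HMW]{HMW} H.~Hu, I.~Mori and W.~Wu, \emph{Classification of noncommutative central conics}, arXiv:2602.03236.

\bibitem[Le]{Le} T.~Levasseur, \emph{Some properties of non-commutative regular graded rings}, Glasgow Math. J. 34 (1992), 277--300.

\bibitem[LWW]{LWW} L.-Y.~Liu, S.-Q.~Wang and Q.-S.~Wu, \emph{Twisted Calabi--Yau property of Ore extensions}, J. Noncommut. Geom. 8 (2014), 587--609.

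\bibitem[M]{M} I.~Mori, \emph{Noncommutative projective schemes and point schemes}, in: Algebras, Rings and Their Representations, World Scientific, 2006, 215--239.

\bibitem[MU]{MU} I.~Mori and K.~Ueyama, \emph{Noncommutative Kn\"orrer's periodicity theorem and noncommutative quadric hypersurfaces}, Algebra Number Theory 16 (2022), 467--504.

\bibitem[Po]{Po} L.~Positselski, \emph{Nonhomogeneous quadratic duality and curvature}, Funct. Anal. Appl. 27 (1993), 197--204.

\bibitem[Ri]{Ri} J.~Rickard, \emph{Morita theory for derived categories}, J. London Math. Soc. 39 (1989), 436--456.

\bibitem[ST]{ST} B.~Shelton and C.~Tingey, \emph{On Koszul algebras and a new construction of Artin--Schelter regular algebras}, J. Algebra 241 (2001), 789--798.

\bibitem[Sm]{Sm} S.~P.~Smith, \emph{Some finite-dimensional algebras related to elliptic curves}, CMS Conf. Proc. 19 (1996), 315--348.

\bibitem[SV]{SV} S.~P.~Smith and M.~Van den Bergh, \emph{Noncommutative quadric surfaces}, J. Noncommut. Geom. 7 (2013), 817--856.

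\bibitem[Y]{Y} A.~Yekutieli, \emph{Dualizing complexes, Morita equivalence and the derived Picard group of a ring}, J. London Math. Soc. 60 (1999), 723--746.

\bibitem[YZ]{YZ} A.~Yekutieli and J.~J.~Zhang, \emph{Serre duality for noncommutative projective schemes}, Proc. Amer. Math. Soc. 125 (1997), 697--707.

\bibitem[Z]{Z} J.~J.~Zhang, \emph{Twisted graded algebras and equivalences of graded categories}, Proc. London Math. Soc. 72 (1996), 281--311.

\end{thebibliography}

\end{document}
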